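\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{subsection}
\newcommand{\point}{\par\medskip\refstepcounter{subsection}\noindent{\bf\thesubsection.} }
\newcommand{\bpoint}[1]{\point{\bf #1.} }
\newcommand{\bpf}{\par\smallskip\noindent{\em Proof. }}
\newcommand{\epf}{\qed\par}
\newcommand{\ZZ}{\mathbf Z}\newcommand{\RR}{\mathbf R}\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}\newcommand{\PP}{\mathbf P}\renewcommand{\AA}{\mathbf A}
\newcommand{\Osh}{\mathcal O}\newcommand{\Esh}{\mathcal E}\newcommand{\Fsh}{\mathcal F}
\newcommand{\Ish}{\mathcal I}\newcommand{\Jsh}{\mathcal J}\newcommand{\Ksh}{\mathcal K}
\newcommand{\Cc}{\check C}\newcommand{\Xb}{\overline X}\newcommand{\ep}{\epsilon}
\renewcommand{\phi}{\varphi}\renewcommand{\emptyset}{\varnothing}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\cdim}{\operatorname{cdim}}\newcommand{\Tot}{\operatorname{Tot}}
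\renewcommand{\labelenumi}{({\em\alph{enumi}})}

\begin{document}
\title{Shortest reduced \v Cech complexes and direct images under all proper toric maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\point Let $X$ be a variety over a field $k$, let $P$ be a CW complex, and suppose that each cell $c$ of $P$ is assigned an open set $U_c\subseteq X$. We call this a {\em reduced \v Cech cover} if, for every $x\in X$, the cells with $x\in U_c$ form a subcomplex $P_x$ which is acyclic, that is, has the integral homology of a point. These are the axioms (P1)--(P4) of Roth \cite[\S3]{RZ}. If the $U_c$ are affine, then the complex with $\prod_{\dim c=i}\Fsh(U_c)$ in degree $i$ computes the cohomology of any quasi-coherent sheaf $\Fsh$. In particular $\dim P$ is at least the cohomological dimension $\cdim X$.

Two theorems on toric varieties are proved in \cite{RZ}. By Theorem 4.16 there, a semi-proper toric variety has a cover by torus-stable affines with $\dim P=\cdim X$. Theorem 5.6, the $(D,E)$ theorem, concerns a toric fibration $\phi\colon X\to Y$ of smooth proper varieties and a line bundle $L$. It writes each eigensheaf of $R^i\phi_*L$ as the cohomology of a twisted complex of monomial ideals, which depends on two divisors found from local generators of that eigensheaf. Coherent sheaves, and maps which are not fibrations, are left open \cite[\S1.4, \S4.9]{RZ}.

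\bpoint{Objectives} We remove the hypotheses from both theorems. Toric varieties are normal and separated, and $k$ is any field.

\smallskip\noindent
(1) {\em To find the shortest affine reduced \v Cech cover of every toric variety.}

Its dimension is the maximum over all primes $p$ of $\cdim X_{\FF_p}$, where $X_{\FF_p}$ has the same fan as $X$. Torus-stable affines attain this value, and no other affines do better (Theorem \ref{thm:cover}). The value is $\cdim X$ when $X$ is semi-proper or $\dim X\leq4$. Over $\CC$ it can be larger than $\cdim X$ in every dimension from $5$ on.

\smallskip\noindent
(2) {\em To give a closed formula for $R\phi_*\Osh_X(D)$, for every proper toric morphism $\phi$ and every Weil divisor $D$.}

The varieties may be singular, non-projective or incomplete, and $\phi$ need not be surjective or have connected fibres (Theorem \ref{thm:divisor}).

\smallskip\noindent
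(3) {\em To do the same for every coherent sheaf.}

The answer is an explicit finite complex of free modules over the Cox ring of $Y$, functorial in the module defining the sheaf (Theorem \ref{thm:main}). This is the main result.

\point Here is the formula in (2). Let $f\colon N_X\to N_Y$ be the map of lattices, and extend the fan of $X$ to a complete fan $\Sigma$. A polyhedron $Q\subseteq M_{X,\RR}$ defines a sheaf $\Esh(Q)$ on $Y$, whose sections over the chart of a cone $\tau$ are spanned by the lattice points of $Q+f^*\tau^\vee$. For $\sigma\in\Sigma$ let $Q_\sigma$ be the polyhedron of sections of $D$ on $U_\sigma$, and let $\Delta_D$ be the convex hull of the vertices of all the $Q_\sigma$. Then $R\phi_*\Osh_X(D)$ is represented by the complex of coherent sheaves with
\[
\bigoplus_{\operatorname{codim}\sigma=i}\Esh(Q_\sigma\cap\Delta_D)
\]
in degree $i$, and with signed inclusions as differentials. If $\phi$ is surjective, this is a finite direct sum of complexes of fractional monomial ideals. It also yields formulas for the two divisors of the $(D,E)$ theorem, valid for all $i$ at once (Corollary \ref{cor:DE}).

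\bpoint{Example} Let $\phi\colon X\to\PP^2$ be the weighted blowup which inserts the ray $(p,q)$ between $(1,0)$ and $(0,1)$, and let $D$ be $a>0$ times the exceptional divisor. In general $X$ is singular and $D$ is not Cartier. The polytope $\Delta_D$ is the triangle $s\leq0$, $t\leq0$, $ps+qt\geq-a$. Each $Q_\sigma\cap\Delta_D$ is this triangle, its side $I$ on $s=0$, or its side $J$ on $t=0$. After cancelling three identity maps the complex becomes
\[
\Esh(I)\oplus\Esh(J)\longrightarrow\Esh(\Delta_D).
\]
Thus $R^1\phi_*\Osh_X(D)$ has a basis indexed by the lattice points with $s<0$, $t<0$ and $ps+qt\geq-a$.

\point For (3), let $G$ be a finitely generated graded module over the Cox ring of $\Sigma$. We cut the real torus $M_{Y,\RR}/M_Y$ into finitely many cells $c$, each carrying a divisor class $A(c)$ upstairs and a divisor class $B(c)$ on $Y$. Write $\hat\sigma$ for the sum of the boundary divisors whose rays are not in $\sigma$. Then $R\phi_*\widetilde G$ is represented by the complex with terms
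\[
\Ksh_e^i(G)=\bigoplus_{\operatorname{codim}\sigma-\dim c=i}G_{[A(c)+e\hat\sigma]}\otimes_k\Osh_Y(B(c)),
\]
whose differentials are signed sums of monomials. The integer $e$ need only satisfy an explicit bound in terms of the degrees of the first syzygies of $G$. For each Cartier divisor on a complete toric variety, this is the smallest bound that works for all $\phi$.

The complex lies in degrees $[-\dim Y,\dim X]$. When $Y$ is projective it can be replaced by one in the optimal range $[-\dim Y,d]$, where $d$ is the largest dimension of a fibre (Theorem \ref{thm:minimal}). We do not prove this shorter range for non-projective $Y$.

\bpoint{Remarks on earlier work} (1) Direct images of coherent sheaves along a projection to an affine base are computed in \cite{ES} and \cite{EES} for projective spaces and their products. Groh and Zach \cite{GZ} treat the projection $X\times\operatorname{Spec}A\to\operatorname{Spec}A$ for toric $X$. Bounding the order of poles in a \v Cech complex goes back to Eisenbud, Musta\c t\u a and Stillman \cite{EMS}.

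(2) The cells $c$ and the divisors $B(c)$ come from Bondal \cite{Bo}. They are used in the resolutions of Hanlon, Hicks and Lazarev \cite{HHL}, which extend those of \cite{BPS}. The convexity argument in Lemma \ref{lem:cellular} is the standard one for cellular resolutions; see \cite{BH} and \cite{BCSY} for normalized toric rings. For smooth projective varieties, a complex of the same kind as $\Ksh_e(G)$ can be obtained by combining the resolution of the graph of $\phi$ in \cite{HHL} with \cite{EMS}. Related monads appear in \cite{BBB}. The points of the present construction are that it holds for all proper toric maps, and that its truncation is sharp. Complexes of sheaves made from polyhedra appear in \cite{AFH} and \cite{FLTZ}. Theorem \ref{thm:minimal} extends results of Favero and Sapronov \cite{FS} for smooth projective varieties; see also \cite{Ha}.

(3) The cell complex of \S\ref{sec:covers} is Bestvina's construction for Coxeter groups \cite{Be}, which Petrosyan and Prytu{\l}a \cite{PP} extended to finite posets. For simplicial fans, our formula for $\cdim X$ is a form of Lyubeznik's theorem on monomial ideals \cite{Ly}. The \'etale lower bound follows the idea Yan \cite{Ya} used for the arithmetic rank of Reisner's ideal.

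\bpoint{Outline of the paper}

{\bf \S\ref{sec:covers} :} The shortest reduced \v Cech cover. Only \S\ref{sec:ss} is needed later.

{\bf \S\ref{sec:polyhedra} :} A vanishing lemma, the formula for Weil divisors, and the explicit $(D,E)$ theorem.

{\bf \S\ref{sec:complex} :} The complex $\Ksh_e(G)$, the main theorem, and minimal complexes.

{\bf \S\ref{sec:algorithm}, \S\ref{sec:examples} :} The resulting algorithm, and examples.

\section{Reduced \v Cech covers of arbitrary toric varieties}\label{sec:covers}

\bpoint{The spectral sequence of a cover}\label{sec:ss}
Write $\ZZ_U$ for the extension by zero of the constant sheaf on an open set $U$. For a reduced \v Cech cover, the complex
\[
\cdots\longrightarrow\bigoplus_{\dim c=1}\ZZ_{U_c}\longrightarrow\bigoplus_{\dim c=0}\ZZ_{U_c}\longrightarrow\ZZ_X\longrightarrow0
\]
is exact, because its stalk at $x$ is the augmented chain complex of $P_x$. Applying $R\operatorname{Hom}(-,\Fsh)$ gives the spectral sequence of \cite[Theorem 3.10]{RZ},
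\begin{equation}\label{eq:ss}
E_1^{i,j}=\prod_{\dim c=i}H^j(U_c,\Fsh)\Longrightarrow H^{i+j}(X,\Fsh).
\end{equation}
The argument applies equally to the \'etale topology, and to the restriction of the cover to a subscheme.

\bpoint{Links} Let $X$ be a toric variety with fan $\Sigma_X$. We write $\gamma\preceq\sigma$ if $\gamma$ is a face of $\sigma$, and $O(\gamma)$ for the orbit of $\gamma$. The {\em link} $L_\gamma$ is the intersection of the unit sphere of $N_\RR/\langle\gamma\rangle$ with the images of the cones $\sigma\succ\gamma$. Its barycentric subdivision is the order complex of these cones. For a ring $\Lambda$ put
\[
\lambda_\Lambda(X)=\max\{\,i\mid\widetilde H^{i-1}(L_\gamma;\Lambda)\neq0\text{ for some }\gamma\in\Sigma_X\,\},
\]
where $\widetilde H^{-1}(\emptyset;\Lambda)=\Lambda$. By the universal coefficient theorem, $\lambda_\ZZ=\max_p\lambda_{\FF_p}$.

\bpoint{Lemma}\label{lem:fill}
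{\em Let $W$ be a finite CW complex of dimension at most $s$, with $\widetilde H^j(W;\ZZ)=0$ for $j\geq s$. Then $W$ is a subcomplex of a finite acyclic complex of dimension at most $s$.}

\bpf If $W$ is empty, or if $s=0$, take a point. If $s=1$ then $W$ is a forest, and we join its components into a tree.

Let $s\geq2$. The universal coefficient theorem shows that $H_s(W)=0$ and that $H_{s-1}(W)$ is free. Let $W'$ be the union of $W$ with the cone on its $(s-2)$-skeleton $W^{s-2}$. Then $\widetilde H_j(W')=H_j(W,W^{s-2})$ vanishes for $j\neq s-1$. For $j=s-1$ it is an extension of a group of cellular $(s-2)$-chains by $H_{s-1}(W)$, so it is free. The $(s-1)$-skeleton of $W'$ is homotopy equivalent to a wedge of $(s-1)$-spheres, so every class in $H_{s-1}(W')$ is represented by a map from a sphere to that skeleton. Attach $s$-cells along a basis. \epf

\bpoint{Proposition}\label{prop:bestvina}
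{\em There is a finite CW complex $P$ of dimension at most $\lambda_\ZZ(X)$, with cells labelled by cones of $\Sigma_X$, having the following properties for every cone $\gamma$. The cells with label $\succeq\gamma$ form an acyclic subcomplex $P_{\succeq\gamma}$. If $P_{\succ\gamma}$ is the subcomplex of cells with label $\succ\gamma$, then for every ring $\Lambda$}
\begin{equation}\label{eq:relative}
H^i(P_{\succeq\gamma},P_{\succ\gamma};\Lambda)\cong\widetilde H^{i-1}(L_\gamma;\Lambda).
\end{equation}

\bpf Treat the cones in order of non-increasing dimension. On reaching $\gamma$, the complex $P_{\succ\gamma}=\bigcup_{\sigma\succ\gamma}P_{\succeq\sigma}$ has already been built. Consider the double complex
\[
\bigoplus_{\gamma\prec\sigma_0\prec\cdots\prec\sigma_p}C_q(P_{\succeq\sigma_p};\ZZ).
\]
Each $P_{\succeq\sigma_p}$ is acyclic, so homology in the $q$-direction leaves the chain complex of the subdivided link. In the $p$-direction, a cell with label $\sigma$ contributes the order complex of the interval $(\gamma,\sigma]$, which is a cone. So homology in that direction leaves the chain complex of $P_{\succ\gamma}$.

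Hence $P_{\succ\gamma}$ and $L_\gamma$ have the same homology. Lemma \ref{lem:fill}, with $s=\lambda_\ZZ(X)$, enlarges $P_{\succ\gamma}$ to an acyclic complex. Give the new cells the label $\gamma$. This does not change $P_{\succeq\sigma}$ for any earlier cone $\sigma$. The sequence of the pair gives \eqref{eq:relative}. \epf

\bpoint{Lemma}\label{lem:etale}
{\em Let $k$ be algebraically closed and $\ell\neq\operatorname{char}k$ a prime. Let $V$ be the closure of $O(\gamma)$, and let $\Jsh$ be the \'etale sheaf on $V$ obtained by extending $\FF_\ell$ by zero from $O(\gamma)$. Then $H^*(U_\sigma\cap V,\Jsh)=0$ for every $\sigma\neq\gamma$.}

\bpf The set $U=U_\sigma\cap V$ is empty unless $\sigma\succ\gamma$. In that case choose a lattice point $u$ in the relative interior of $\sigma$. The action of $u$ extends to a morphism $h\colon\AA^1\times U\to U$. It is the identity at $t=1$, and it maps $U$ into $O(\sigma)$ at $t=0$.

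Let $\pi\colon\AA^1\times U\to U$ be the projection. As $h^{-1}(O(\gamma))\subseteq\AA^1\times O(\gamma)$, there is a natural map $h^*\Jsh\to\pi^*\Jsh$, and hence a map
\[
H^*(U,\Jsh)\longrightarrow H^*(\AA^1\times U,\pi^*\Jsh).
\]
Followed by restriction to $t=1$ it is the identity, and followed by restriction to $t=0$ it is zero. By homotopy invariance \cite[VI.4.20]{Mi}, $\pi^*$ is an isomorphism on cohomology, and both restrictions are its inverse. So the identity of $H^*(U,\Jsh)$ is zero. \epf

\bpoint{Theorem (The shortest cover)}\label{thm:cover}
{\em Let $X$ be any toric variety over $k$.
\begin{enumerate}
\item $\cdim X=\lambda_k(X)$. Hence $\lambda_\ZZ(X)=\max_p\cdim X_{\FF_p}$.
\item $X$ has a finite reduced \v Cech cover by torus-stable affines, of dimension $\lambda_\ZZ(X)$.
\item Every reduced \v Cech cover of $X$ by affine open sets has dimension at least $\lambda_\ZZ(X)$.
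\end{enumerate}}

\bpf Take $P$ from Proposition \ref{prop:bestvina}, and assign $U_\sigma$ to each cell with label $\sigma$. For $x\in O(\gamma)$ we have $P_x=P_{\succeq\gamma}$, so this is a reduced \v Cech cover. Thus ({\em b}) will follow from ({\em c}).

({\em a}) Filter the \v Cech complex of a quasi-coherent sheaf $\Fsh$ by the dimension of the labels. The graded pieces are sums of the complexes $C^\bullet(P_{\succeq\gamma},P_{\succ\gamma};k)\otimes_k\Fsh(U_\gamma)$. By \eqref{eq:relative}, $\cdim X\leq\lambda_k(X)$.

Conversely, let $V$ be the closure of $O(\gamma)$ and let $\Ish\subseteq\Osh_V$ be the ideal of $V\setminus O(\gamma)$. The weight zero part of $\Ish(U_\sigma\cap V)$ is $k$ if $\sigma=\gamma$, and is zero otherwise. So the weight zero part of $H^i(X,\Ish)$ is $\widetilde H^{i-1}(L_\gamma;k)$, which gives the opposite inequality.

({\em c}) We may assume that $k$ is algebraically closed. Let $P'$ be an affine reduced \v Cech cover. Put $s=\lambda_\ZZ(X)$, and choose $\gamma$ and a prime $\ell$ with $\widetilde H^{s-1}(L_\gamma;\FF_\ell)\neq0$. If $\ell=\operatorname{char}k$, then $\dim P'\geq\cdim X=s$ by ({\em a}).

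Otherwise take $V$ and $\Jsh$ as in Lemma \ref{lem:etale}, and let $t=\dim V$. By that lemma and \eqref{eq:relative}, the spectral sequence \eqref{eq:ss} for $P$ has
\[
E_2^{i,j}=\widetilde H^{i-1}(L_\gamma;\FF_\ell)\otimes H^j(O(\gamma),\FF_\ell).
\]
This vanishes if $i>s$ or $j>t$. It is nonzero at $(s,t)$, since $O(\gamma)$ is a torus of dimension $t$. Hence $H^{s+t}(V,\Jsh)\neq0$.

On the other hand, a torsion sheaf on an affine variety of dimension at most $t$ has no cohomology above degree $t$, by Artin's theorem \cite[VI.7.2]{Mi}. So \eqref{eq:ss} for $P'$ gives $s+t\leq\dim P'+t$. \epf

\bpoint{Corollary}
{\em If the support of $\Sigma_X$ is convex (for instance if $X$ is semi-proper), or if $\dim X\leq4$, then $X$ has a torus-stable affine reduced \v Cech cover of dimension $\cdim X$. In each dimension $n\geq5$ there is a smooth complex toric variety with no affine reduced \v Cech cover of dimension $\cdim X$. The difference between the two numbers can be arbitrarily large.}

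\bpf For convex support, each link is empty, a sphere, or contractible. For $\dim X\leq4$, each link is a subpolyhedron of a sphere of dimension at most $3$, so its cohomology is torsion-free by Alexander duality. In both cases $\lambda_k=\lambda_\ZZ$.

The cones of the fan of $\PP^5$ are the proper subsets of its six rays. Keep those which are faces of the six-vertex triangulation of $\RR\PP^2$. The resulting variety $X_0$ is the complement of ten coordinate planes. Its links are $\RR\PP^2$, pentagons, pairs of points and the empty set. So $\lambda_\CC(X_0)=2$ and $\lambda_\ZZ(X_0)=\lambda_{\FF_2}(X_0)=3$.

Links in a product are joins, so $\lambda_F$ is additive for each field $F$. Thus the two numbers are $2$ and $3$ for $X_0\times\AA^{n-5}$, and they are $2m$ and $3m$ for $X_0^m$. \epf

\section{Polyhedra and the direct image of a divisor}\label{sec:polyhedra}

\bpoint{Notation} From now on $\phi\colon X\to Y$ is a proper toric morphism, with $n=\dim X$ and $r=\dim Y$. It is given by $f\colon N_X\to N_Y$, with transpose $f^*\colon M_Y\to M_X$. We write $V_\tau$ for the chart of a cone $\tau\in\Sigma_Y$.

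Every fan is contained in a complete fan \cite{EI}. Fix a complete fan $\Sigma\supseteq\Sigma_X$, with toric variety $\Xb$. If $X$ is complete then $\Xb=X$. We do not require $\phi$ to extend to $\Xb$.

Let $u_\rho$ be the primitive generators of the rays of $\Sigma$, let $D_\rho$ be the corresponding divisors, and let $S=k[x_\rho]$ be the Cox ring. On $Y$ these are $v_j$, $F_j$ and $R=k[y_j]$. If $Y$ has a torus factor, its coordinate ring is adjoined to $R$ in degree zero. For $\xi\in M_{X,\RR}$ put $\div\xi=\sum\langle\xi,u_\rho\rangle D_\rho$, and likewise on $Y$. Floors and ceilings of divisors are taken coefficientwise.

For $\sigma\in\Sigma$ put $\hat\sigma=\sum_{\rho\not\subseteq\sigma}D_\rho$. For a graded $S$-module $G$ let $G_{(\sigma)}=G[1/x^{\hat\sigma}]$. The sheaf $\widetilde G$ has sections $(G_{(\sigma)})_0$ on $U_\sigma$, and $\widetilde{S(D)}=\Osh(D)$. Every coherent sheaf on $\Xb$ is of the form $\widetilde G$ with $G$ finitely generated \cite[Theorem 1.1]{Mu}, and every coherent sheaf on $X$ extends to $\Xb$. We write $R\phi_*\widetilde G$ for $R\phi_*(\widetilde G|_X)$.

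For a divisor $D=\sum a_\rho D_\rho$ put
\[
Q_\sigma=\{\xi\in M_{X,\RR}\mid\langle\xi,u_\rho\rangle\geq-a_\rho\text{ for all }\rho\subseteq\sigma\}.
\]
Let $\Delta_D$ be the convex hull of the vertices of the $Q_\sigma$ with $\sigma$ maximal. Every Weil divisor on $X$ is linearly equivalent to the restriction of such a $D$.

\bpoint{Lemma}\label{lem:faces}
{\em
\begin{enumerate}
\item If $\gamma\preceq\sigma$ then $Q_\gamma=Q_\sigma+\gamma^\vee$.
\item For $\sigma\in\Sigma$ and $\tau\in\Sigma_Y$, the cone $\sigma_\tau=\sigma\cap f^{-1}(\tau)$ is a face of $\sigma$. Moreover $U_\sigma\cap\phi^{-1}(V_\tau)=U_{\sigma_\tau}$ and $Q_{\sigma_\tau}=Q_\sigma+f^*\tau^\vee$.
\end{enumerate}}

\bpf ({\em a}) The inclusion $\supseteq$ is clear. Choose $m\in\sigma^\vee$ with $\sigma\cap m^\perp=\gamma$. If $\xi\in Q_\gamma$ then $\xi+tm\in Q_\sigma$ for large $t$, and $-tm\in\gamma^\vee$.

({\em b}) By the fan criterion for properness \cite[Theorem 3.4.11]{CLS}, applied over $V_\tau$, the set $f^{-1}(\tau)$ is the support of the fan of $\phi^{-1}(V_\tau)$. So $\sigma_\tau$ is a convex union of faces of $\sigma$. One of these faces contains a relative interior point of $\sigma_\tau$, and therefore equals $\sigma_\tau$. This proves the first two claims. The last follows from ({\em a}), since $\sigma_\tau^\vee=\sigma^\vee+f^*\tau^\vee$ and $Q_\sigma+\sigma^\vee=Q_\sigma$. \epf

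\bpoint{The relative \v Cech complex}\label{sec:cech}
Orient the cones of $\Sigma$, using one fixed orientation for the maximal cones. Let $\ep(\gamma,\sigma)=\pm1$ be the incidence number of a facet $\gamma$ of $\sigma$. Put
\[
\Cc^i(G)=\bigoplus_{\dim\sigma=n-i}G_{(\sigma)},
\]
with differential given by the localization maps multiplied by the signs $\ep(\gamma,\sigma)$. In degree zero this is the reduced \v Cech complex of $\Xb$ from \cite[Theorem 4.16]{RZ}. The acyclicity needed in \S\ref{sec:ss} can also be seen directly: the cones containing $\gamma$ span the complex computing the compactly supported cohomology of the open star of $\gamma$, which is homeomorphic to $\RR^n$.

Applying \eqref{eq:ss} on each affine open set shows that the pushforwards of the sheaves $\widetilde G|_{U_\sigma\cap X}$ form a resolution of $\widetilde G|_X$. The maps from $U_\sigma\cap X$ to $X$ and to $Y$ are both affine, the second by Lemma \ref{lem:faces}. So this resolution is $\phi_*$-acyclic, and $R\phi_*\widetilde G$ is represented by the complex
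\begin{equation}\label{eq:Psi}
\Psi^i(G)=\bigoplus_{\dim\sigma=n-i}\Psi_\sigma(G),\qquad\Gamma(V_\tau,\Psi_\sigma(G))=(G_{(\sigma_\tau)})_0.
\end{equation}
Each $\Psi_\sigma$ is an exact functor, but its values are usually not coherent.

\bpoint{The sheaf of a polyhedron} For a closed convex polyhedron $Q\subseteq M_{X,\RR}$, define $\Esh(Q)$ by
\[
\Gamma(V_\tau,\Esh(Q))=\bigoplus_{w\in(Q+f^*\tau^\vee)\cap M_X}k\cdot\chi^w,
\]
where $\chi^m$, for $m\in M_Y$, acts as multiplication by $\chi^{f^*m}$. A face of $\tau$ has the form $\tau\cap m^\perp$ with $m\in\tau^\vee\cap M_Y$, and its dual is $\bigcup_{t\in\mathbf N}(\tau^\vee-tm)$. So these modules are compatible with localization, and they define a quasi-coherent sheaf. By Lemma \ref{lem:faces},
\begin{equation}\label{eq:PsiE}
\Psi_\sigma(S(D))=\Esh(Q_\sigma).
\end{equation}
If $Q$ is bounded then $\Esh(Q)$ is coherent. Indeed, if lattice points $m_1,\dots,m_s$ generate the cone $\tau^\vee$, then the module is generated by the lattice points of $Q+\sum_i[0,1]f^*m_i$.

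For $\xi\in M_{X,\RR}$, the cones $\sigma$ with $\xi\in Q_\sigma$ form a subfan of $\Sigma$. Let $Z(\xi)$ be its support. Let $C^\bullet(\xi)$ be the complex of vector spaces with these cones as basis, $\sigma$ being in degree $n-\dim\sigma$, and with differential given by $\ep$. Then $H^i(C^\bullet(\xi))$ is dual to $H_c^{n-i}(Z(\xi);k)$.

\bpoint{Lemma (Vanishing outside $\Delta_D$)}\label{lem:vanish}
{\em If $\xi\notin\Delta_D$ then $C^\bullet(\xi)$ is exact.}

\bpf For $u\in\sigma$ put $h(u)=\min_{m\in Q_\sigma}\langle m-\xi,u\rangle$. By Lemma \ref{lem:faces}({\em a}) this does not depend on $\sigma$. On a maximal cone, $h$ is the minimum of finitely many linear functions $m-\xi$ with $m\in\Delta_D$. So $h$ is continuous and piecewise linear on $N_{X,\RR}$, and concave on each cone. If $\xi\in Q_\sigma$ then $h\leq0$ on $\sigma$. The converse holds because $h(u_\rho)=-a_\rho-\langle\xi,u_\rho\rangle$.

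Let $W=\{h>0\}$ and $W'=N_{X,\RR}\setminus Z(\xi)$. These are open, and $W\subseteq W'$. The set $W'$ is the union of the relative interiors $\sigma^\circ$ with $\xi\notin Q_\sigma$. For each such $\sigma$, the set $W\cap\sigma^\circ$ is nonempty, open in $\sigma^\circ$, and convex. Hence $H_c^*(W\cap\sigma^\circ)\to H_c^*(\sigma^\circ)$ is an isomorphism. Filtering by the dimension of the cones, we find that $H_c^*(W)\to H_c^*(W')$ is an isomorphism.

Since $\xi\notin\Delta_D$, there is a vector $u_0$ with $\langle m-\xi,u_0\rangle\geq1$ for all $m\in\Delta_D$. On every line parallel to $u_0$, all slopes of $h$ are then at least $1$. So $u\mapsto(u\bmod\RR u_0,\,h(u))$ is a continuous bijection onto $\RR^{n-1}\times\RR$, and hence a homeomorphism. Thus $W\cong\RR^n$, and $H_c^*(W)\to H_c^*(N_{X,\RR})$ is an isomorphism.

It follows that $H_c^*(W')\to H_c^*(N_{X,\RR})$ is an isomorphism, so $H_c^*(Z(\xi))=0$. \epf

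\bpoint{Theorem (Direct image of a Weil divisor)}\label{thm:divisor}
{\em Let $\Delta\subseteq M_{X,\RR}$ be a polytope. Let $\Esh^\bullet(D,\Delta)$ be the subcomplex of $\Psi^\bullet(S(D))$ with the coherent terms
\[
\Esh^i(D,\Delta)=\bigoplus_{\dim\sigma=n-i}\Esh(Q_\sigma\cap\Delta).
\]
\begin{enumerate}
\item If $\Delta\supseteq\Delta_D$, then the inclusion is a quasi-isomorphism. So $\Esh^\bullet(D,\Delta)$ represents $R\phi_*\Osh_X(D)$.
\item If $X$ is complete, $D$ is Cartier and $\phi$ is the identity, then the inclusion is a quasi-isomorphism only if $\Delta\supseteq\Delta_D$.
\end{enumerate}}

\bpf ({\em a}) Fix $\tau\in\Sigma_Y$ and $w\in M_X$, and put $\Omega=w-f^*\tau^\vee$. For any polyhedron $Q$, the weight $w$ part of $\Gamma(V_\tau,\Esh(Q))$ is $H_0(Q\cap\Omega;k)$. The convex set $Q\cap\Omega$ has no higher homology.

Choose a locally finite decomposition of $M_{X,\RR}$ into polytopes such that $\Omega$, $\Delta$ and all the $Q_\sigma$ are subcomplexes. In weight $w$, our inclusion is then quasi-isomorphic to the inclusion of total complexes
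\[
\bigoplus_\sigma C_\bullet(Q_\sigma\cap\Delta\cap\Omega;k)\longrightarrow\bigoplus_\sigma C_\bullet(Q_\sigma\cap\Omega;k).
\]
Filter the quotient by the dimension of the cells. Each open cell in $\Omega\setminus\Delta$ contributes a shift of $C^\bullet(\xi)$, where $\xi$ is any point of that cell. These complexes are exact by Lemma \ref{lem:vanish}, so the quotient is exact.

({\em b}) For maximal $\sigma$ we have $Q_\sigma=m_\sigma+\sigma^\vee$ with $m_\sigma\in M_X$. The sheaf $\mathcal H^0$ of the larger complex is $\Osh_X(D)$, embedded diagonally. If it lies in the subcomplex, then $\chi^{m_\sigma}$ is a section of $\Esh(Q_\sigma\cap\Delta)$ over $U_\sigma$. So $m_\sigma\in\xi+\sigma^\vee$ for some $\xi\in(m_\sigma+\sigma^\vee)\cap\Delta$. As $\sigma^\vee$ contains no line, $m_\sigma=\xi\in\Delta$. \epf

\point Suppose that $\phi$ is surjective, so that $f^*$ is injective. The classes $\mu\in M_X/f^*M_Y$ are the characters of the kernel of $T_X\to T_Y$. Choose a lift $w_\mu$ of each class, and put $Q^\mu=\{\theta\in M_{Y,\RR}\mid w_\mu+f^*\theta\in Q\}$.

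\bpoint{Corollary (Explicit $(D,E)$ theorem)}\label{cor:DE}
{\em Let $\phi$ be surjective.
\begin{enumerate}
\item $R\phi_*\Osh_X(D)$ is a direct sum of complexes of fractional ideals, one for each of the finitely many $\mu$ with $\Delta_D^\mu\neq\emptyset$. The term at $\sigma$ is the sheaf associated to the fractional monomial ideal
\[
\bigl(\,y^{\lceil\div\theta\rceil}\mid\theta\in(Q_\sigma\cap\Delta_D)^\mu\,\bigr).
\]
\item Suppose that $\phi$ is a fibration of smooth proper varieties, and that $\Delta_D^\mu\neq\emptyset$. Then the conclusion of \cite[Theorem 5.6]{RZ} holds for $L=\Osh_X(D)$ and all $i$ with
\[
E_\mu=-\sum_j\Bigl\lceil\min_{\theta\in\Delta_D^\mu}\langle\theta,v_j\rangle\Bigr\rceil F_j,\qquad D_\mu=D+\div w_\mu-\phi^*E_\mu.
\]
\end{enumerate}}

\bpf ({\em a}) For $m\in M_Y$, the weight $w_\mu+f^*m$ occurs in $\Gamma(V_\tau,\Esh(Q))$ exactly when $m\in Q^\mu+\tau^\vee$. This means that, for some $\theta\in Q^\mu$, we have $\langle m,v_j\rangle\geq\lceil\langle\theta,v_j\rangle\rceil$ for all $v_j\in\tau$. Now apply Theorem \ref{thm:divisor}. Only finitely many $\mu$ occur because $\Delta_D$ is bounded.

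({\em b}) Consider the complex of \cite[\S5.5]{RZ} for this pair. Over $V_\tau$, its term at $\sigma$ consists of the $g\in\Gamma(V_\tau,\Osh_Y(E_\mu))$ such that $\chi^{w_\mu}\phi^*g$ is a section of $\Osh_X(D)$ on $U_{\sigma_\tau}$. So it is the sum of the weight pieces of $\Gamma(V_\tau,\Psi^\bullet(S(D)))$ of weights $w_\mu+f^*m$, with $\chi^m\in\Gamma(V_\tau,\Osh_Y(E_\mu))$. These $m$ include all lattice points of $\Delta_D^\mu+\tau^\vee$. The other pieces in the class $\mu$ are exact by Theorem \ref{thm:divisor}. \epf

\section{Construction of the complex for a coherent sheaf}\label{sec:complex}

\bpoint{The cells}\label{sec:cells}
Cut $M_{Y,\RR}$ by all hyperplanes $\langle\theta,v\rangle\in\ZZ$, where $v$ runs over the $v_j$ and the nonzero vectors $f(u_\rho)$. If these vectors do not span $N_{Y,\RR}$, add a basis of $N_Y$ to the list. This gives a locally finite decomposition into relatively open polytopes. It is invariant under $M_Y$ and has finitely many orbits. Orient the cells invariantly, and let $\ep(c',c)$ be the incidence numbers.

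For a cell $c$ and any $\theta\in c$, put
\[
A(c)=\lfloor-\div f^*\theta\rfloor,\qquad B(c)=\lfloor\div\theta\rfloor.
\]
These are divisors on $\Xb$ and on $Y$, and they do not depend on $\theta$. If $c'$ is a face of $c$, then $A(c')\geq A(c)$ and $B(c')\geq B(c)$. For $t\in M_Y$ we have $A(c+t)=A(c)-\div f^*t$ and $B(c+t)=B(c)+\div t$.

\bpoint{The functor $\Phi$} For a graded $S$-module $G$, form the complex which has $G_{[A(c)]}\otimes_k\Osh_Y(B(c))$ in degree $-\dim c$ for each cell $c$. Its differential is
\[
g\otimes s\longmapsto\sum_{c'\text{ a facet of }c}\ep(c',c)\,x^{A(c')-A(c)}g\otimes s.
\]
An element $t\in M_Y$ acts on this complex by sending $g\otimes s$ at $c$ to $g\otimes\chi^{-t}s$ at $c+t$. Let $\Phi(G)$ be the quotient by this action:
\[
\Phi^{-q}(G)=\bigoplus_{c\bmod M_Y,\ \dim c=q}G_{[A(c)]}\otimes_k\Osh_Y(B(c)).
\]
Each $\Phi^{-q}$ is an exact functor. In Cox coordinates, the inclusion of $\Osh_Y(B(c))$ in $\Osh_Y(B(c'))$ is multiplication by $y^{B(c')-B(c)}$.

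\bpoint{Lemma}\label{lem:cellular}
{\em Let $J$ be a set of rays of $\Sigma$, and let $D=\sum a_\rho D_\rho$. Put
\[
G=S[\,x_\rho^{-1}\mid\rho\notin J\,](D),\qquad Q=\{\xi\mid\langle\xi,u_\rho\rangle\geq-a_\rho\text{ for }\rho\in J\}.
\]
Then $\Phi(G)$ is a resolution of $\Esh(Q)$.}

\bpf Let $\theta\in c$. Each Laurent monomial of degree $[D+A(c)]$ has exponent
\begin{equation}\label{eq:exponent}
D+A(c)+\div m=D+\lfloor\div(m-f^*\theta)\rfloor
\end{equation}
for a unique $m\in M_X$. It belongs to $G$ exactly when $m-f^*\theta\in Q$. Similarly, $\chi^{m'}$ is a section of $\Osh_Y(B(c))$ on $V_\tau$ exactly when $m'+\theta\in\tau^\vee$.

Thus $\Gamma(V_\tau,\Phi(G))$ has as a basis the triples $(c,m,m')$ satisfying these two conditions, modulo
\[
(c,m,m')\sim(c+t,\,m+f^*t,\,m'-t).
\]
Each class has a unique representative $(c,w,0)$, and $w=m+f^*m'$. The differential preserves $w$ and acts on $c$ as the cellular boundary. So the part with a given $w$ is the cellular chain complex of
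\[
\{\theta\in\tau^\vee\mid w-f^*\theta\in Q\}.
\]
This closed convex set is a union of cells, by the choice of hyperplanes. It is contractible if $w\in Q+f^*\tau^\vee$, and empty otherwise. Hence the map
\begin{equation}\label{eq:aug}
\Phi^0(G)\longrightarrow\Esh(Q),\qquad(c,m,m')\longmapsto\chi^{m+f^*m'},
\end{equation}
which is $\Osh_Y$-linear and compatible with restriction, makes $\Phi(G)$ a resolution. \epf

\bpoint{Proposition}\label{prop:PhiPsi}
{\em For every finitely generated graded $S$-module $G$, the complex $\Phi(G_{(\sigma)})$ is a resolution of $\Psi_\sigma(G)$, naturally in $G$ and $\sigma$. Consequently there is a natural quasi-isomorphism $\Tot\Phi(\Cc^\bullet(G))\to\Psi^\bullet(G)$.}

\bpf For $G=S(D)$ this follows from Lemma \ref{lem:cellular} and \eqref{eq:PsiE}. The maps \eqref{eq:aug} clearly commute with passage to a face of $\sigma$. A homomorphism $S(D)\to S(D')$ is a linear combination of monomials $x^{D'-D+\div m_0}$. Such a monomial sends $(c,m,m')$ to $(c,m+m_0,m')$, and acts on $\Psi_\sigma$ as $\chi^{m_0}$. So \eqref{eq:aug} is natural on free modules.

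Write $T^q(G)=\mathcal H^q(\Phi(G_{(\sigma)}))$. The right exact functors $T^0$ and $\Psi_\sigma$ agree naturally on finitely generated free modules, and hence on all finitely generated modules. In particular $T^0$ is exact. Take a sequence $0\to G'\to F\to G\to0$ with $F$ free. Its long exact sequence gives $T^{-1}(G)=0$, and $T^{-q}(G)\cong T^{-q+1}(G')$ for $q\geq2$. By induction $T^{-q}=0$ for all $q>0$. \epf

\bpoint{The finite complex}\label{sec:finite}
Let $e\geq0$ be an integer. The free modules $x^{-e\hat\sigma}S\subseteq S_{(\sigma)}$ form a subcomplex $\Cc_e^\bullet(S)$ of $\Cc^\bullet(S)$. Put
\[
\Cc_e^\bullet(G)=\Cc_e^\bullet(S)\otimes_SG,\qquad\Ksh_e(G)=\Tot\Phi(\Cc_e^\bullet(G)).
\]
Explicitly,
\[
\Ksh_e^i(G)=\bigoplus_{\substack{\sigma\in\Sigma,\ c\bmod M_Y\\ n-\dim\sigma-\dim c=i}}G_{[A(c)+e\hat\sigma]}\otimes_k\Osh_Y(B(c)).
\]
The components of the differential which start at $(\sigma,c)$ are
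\begin{equation}\label{eq:diff}
\begin{aligned}
&\ep(\gamma,\sigma)\,x^{e(\hat\gamma-\hat\sigma)}\otimes1&&\text{for each facet $\gamma$ of $\sigma$},\\
&(-1)^{n-\dim\sigma}\ep(c',c)\,x^{A(c')-A(c)}\otimes y^{B(c')-B(c)}&&\text{for each facet $c'$ of $c$}.
\end{aligned}
\end{equation}
If $G$ is finitely generated, then its graded pieces are finite dimensional, because $\Sigma$ is complete. Replacing $\Osh_Y(B(c))$ by $R(B(c))$ therefore gives a bounded complex $K_e(G)$ of finitely generated free $R$-modules, whose sheafification is $\Ksh_e(G)$. Proposition \ref{prop:PhiPsi} provides a natural map
\begin{equation}\label{eq:comparison}
\Ksh_e(G)\longrightarrow\Tot\Phi(\Cc^\bullet(G))\longrightarrow\Psi^\bullet(G)\cong R\phi_*\widetilde G.
\end{equation}

For $D=\sum a_\rho D_\rho$, let
\[
\Delta_{D,e}=\{\xi\mid\langle\xi,u_\rho\rangle\geq-a_\rho-e\text{ for all }\rho\},
\]
and let $e(D)$ be the least integer $e\geq0$ with $\Delta_D\subseteq\Delta_{D,e}$. It depends only on the class of $D$, and it is found by evaluating the $u_\rho$ on the vertices of the $Q_\sigma$.

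\bpoint{Theorem (Direct image of a coherent sheaf)}\label{thm:main}
{\em Let $\phi\colon X\to Y$ be any proper toric morphism, and let $G$ be a finitely generated graded $S$-module. Let $\cdots\to G_1\to G_0\to G$ be a resolution by finitely generated free modules. Suppose that $e\geq e(D)$ for every summand $S(D)$ of $G_0,\dots,G_{n+1}$.
\begin{enumerate}
\item The map \eqref{eq:comparison} is an isomorphism $\Ksh_e(G)\cong R\phi_*\widetilde G$ in the derived category.
\item For $e'\geq e$, the natural map $K_e(G)\to K_{e'}(G)$ is a homotopy equivalence. So the finitely generated $R$-modules $H^i(K_e(G))$ are independent of $e$, are functorial in $G$, and sheafify to $R^i\phi_*\widetilde G$.
\item If $X$ is complete, $\phi$ is the identity, and $G=S(D)$ with $D$ Cartier, then \eqref{eq:comparison} is not an isomorphism for any $e<e(D)$.
\end{enumerate}}

\bpf We claim that for every cell $c$ the map
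\begin{equation}\label{eq:claim}
\Cc_e^\bullet(G)_{[A(c)]}\longrightarrow\Cc^\bullet(G)_{[A(c)]}
\end{equation}
is a quasi-isomorphism.

Suppose first that $G=S(D)$ and $e\geq e(D)$. The target splits into one strand for each monomial \eqref{eq:exponent}. Put $\xi=m-f^*\theta$. The monomial lies in $S_{(\sigma)}$ exactly when $\xi\in Q_\sigma$, so its strand is $C^\bullet(\xi)$. It lies in $x^{-e\hat\sigma}S$ exactly when, in addition, $\xi\in\Delta_{D,e}$. Hence the source is the sum of the strands with $\xi\in\Delta_{D,e}$. Since $\Delta_D\subseteq\Delta_{D,e}$, the other strands are exact by Lemma \ref{lem:vanish}.

In general, let $H^\bullet$ be the mapping cone of $\Cc_e^\bullet(S)\to\Cc^\bullet(S)$. It is a complex of flat modules in degrees $[-1,n]$. So the functors $T^i(G)=H^i(H^\bullet\otimes_SG)_{[A(c)]}$ have long exact sequences, and vanish for $i\notin[-1,n]$. By the first case, they all vanish on $G_0,\dots,G_{n+1}$. If $G'$ is the $(n+2)$-nd syzygy module of $G$, then $T^i(G)\cong T^{i+n+2}(G')$, which is zero for $i\geq-1$. This proves the claim.

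Now filter the total complexes by $\dim c$. The claim shows that the first arrow of \eqref{eq:comparison} is a quasi-isomorphism. The second is one by Proposition \ref{prop:PhiPsi}, and this proves ({\em a}). The same filtration shows that $K_e(G)\to K_{e'}(G)$ is a quasi-isomorphism. A quasi-isomorphism of bounded free complexes is a homotopy equivalence, which proves ({\em b}).

For ({\em c}), the polytope of the divisor $D+e\hat\sigma$ is $Q_\sigma\cap\Delta_{D,e}$. By Lemma \ref{lem:cellular}, the map \eqref{eq:comparison} factors as a quasi-isomorphism onto $\Esh^\bullet(D,\Delta_{D,e})$, followed by the inclusion of that complex in $\Psi^\bullet(S(D))$. Now apply Theorem \ref{thm:divisor}({\em b}). \epf

\bpoint{Remarks} (1) The module of all twisted sections of $R^i\phi_*L$ need not be finitely generated \cite[Example 1.5]{RZ}. Part ({\em b}) provides a functorial, finitely generated substitute. Since $K_e$ is exact, these modules have long exact sequences.

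(2) The theorem also covers maps which are not equivariant. Let $Z$ be a subscheme of a complete toric variety $X'$, and let $\psi\colon Z\to Y$ be any proper morphism. Then $Z$ is a closed subscheme of $X'\times Y$, and $R\psi_*$ is computed by applying the theorem to the projection $X'\times Y\to Y$.

\bpoint{Minimal complexes} Suppose that $Y$, and hence $X$, is complete. Then $R$ is positively graded. So $K_e(G)$ is the sum of a contractible complex and a minimal complex $K(G)$, whose terms are $R\otimes_kH^i(K_e(G)\otimes_Rk)$. For $e$ as in Theorem \ref{thm:main}, the complex $K(G)$ is independent of $e$ up to isomorphism.

For a torus-invariant divisor $B$ on $Y$, let $\Theta_B=\{\theta\mid\lfloor\div\theta\rfloor=B\}$. Given $D$ and $m\in M_X$, put
\[
Z_{B,m}=\{(u,\theta)\in N_{X,\RR}\times\Theta_B\mid u\in Z(m-f^*\theta)\}.
\]

\bpoint{Theorem}\label{thm:minimal}
{\em Let $Y$ be complete, and let $d$ be the largest dimension of a fibre of $\phi$.
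\begin{enumerate}
\item The multiplicity of $R(B)$ in $K^i(S(D))$ is $\sum_{m\in M_X}\dim H_c^{n-i}(Z_{B,m};k)$.
\item No interval smaller than $[-r,n]$ suffices to represent $R\phi_*\Fsh$, for all coherent $\Fsh$, by a complex of sums of the sheaves $\Osh_Y(B(c))$.
\item If $Y$ is projective, then every $R\phi_*\Fsh$ is represented by a complex of finite sums of rank one reflexive sheaves in degrees $[-r,d]$. No smaller interval suffices.
\end{enumerate}}

\bpf ({\em a}) Each orbit of cells with $[B(c)]=[B]$ has exactly one member in $\Theta_B$. After tensoring with $k$ over $R$, a component of the second type in \eqref{eq:diff} survives only if $B(c')=B(c)$. So the multiplicity is the dimension of $H^i$ of the total complex of $\bigoplus_{c\subseteq\Theta_B}\Cc_e^\bullet(S(D))_{[A(c)]}$.

By \eqref{eq:claim} we may replace $\Cc_e$ by $\Cc$. The resulting complex splits according to $m$ in \eqref{eq:exponent}. The summand for $m$ has as basis the pairs $(\sigma,c)$ with $c\subseteq\Theta_B$ and $m-f^*c\subseteq Q_\sigma$. These pairs are the cells $\sigma^\circ\times c$ of the closed subset $Z_{B,m}$ of $N_{X,\RR}\times\Theta_B$. A cell of dimension $n-i$ lies in degree $i$, and the differential is the cellular boundary. So the summand is dual to the complex computing $H_c^*(Z_{B,m};k)$.

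({\em b}) Rank one reflexive sheaves are free at the identity of $T_Y$. The skyscraper sheaf at that point has projective dimension $r$, and it is the direct image of a skyscraper sheaf on $X$. So a term in degree at most $-r$ is needed.

For the other end, let $\theta\in c$. The weight $m$ part of the \v Cech complex of $\Osh_Y(B(c))$ is the complex $C^\bullet(m+\theta)$ for the zero divisor on $Y$. By Lemma \ref{lem:vanish} it is exact unless $m+\theta=0$, and in that case it has only $H^0$. So the sheaves $\Osh_Y(B(c))$ have no higher cohomology. But $H^n(X,\Osh_X(-\sum D_\rho))\neq0$, since in weight zero only the zero cone contributes. So a term in degree at least $n$ is needed.

({\em c}) Write $\Fsh=\widetilde G$. Let $H$ be an ample Cartier divisor on $Y$, and put $G'=G(t\phi^*H)$. For large $t$, Serre vanishing and the Leray spectral sequence show that $H^i(X,\widetilde{G'(A(c))})=0$ for all $i>d$ and for each of the finitely many classes $[A(c)]$. By \eqref{eq:claim} and the filtration by $\dim c$, the complex $K_e(G')\otimes_Rk$ has no cohomology above degree $d$. So $K(G')$ lies in degrees $[-r,d]$. Sheafify it and tensor with $\Osh_Y(-tH)$.

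The lower end of the interval is needed as in ({\em b}). A $d$-dimensional component of a closed fibre carries a coherent sheaf with $H^d\neq0$, so the upper end is needed too. \epf

\appendix
\section{The algorithm}\label{sec:algorithm}

\point The input is a proper toric morphism, a completion $\Sigma$ of the fan of $X$, and a presentation of a graded $S$-module $G$. The output is a presentation of an $R$-module with sheaf $R^i\phi_*\widetilde G$, for every $i$.

\smallskip\noindent
{\sc Step 1.} List the cells of \S\ref{sec:cells} modulo $M_Y$, together with their facets, incidence numbers, and the divisors $A(c)$ and $B(c)$. This step depends only on $\phi$ and $\Sigma$.

\noindent
{\sc Step 2.} Find the degrees of the generators of $G_0,\dots,G_{n+1}$ in a free resolution of $G$. Let $e$ be the largest of the corresponding numbers $e(D)$.

\noindent
{\sc Step 3.} Compute bases of the spaces $G_{[A(c)+e\hat\sigma]}$, and form the matrices \eqref{eq:diff}.

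\noindent
{\sc Step 4.} Return the cohomology modules of $K_e(G)$.

\smallskip\noindent
Correctness is Theorem \ref{thm:main}. For a divisor, Steps 1--3 use only polyhedral computations. If $\phi$ is also surjective, the ideals of Corollary \ref{cor:DE} can be used instead.

\section{Examples}\label{sec:examples}

\bpoint{Example} Let $\phi\colon\PP^1\to\PP^1$ be the squaring map, which is not a fibration. Modulo $\ZZ$, the cells are $0$, $\frac12$ and the two intervals between them. Then $\Phi(G)$ is
\[
G_{[-1]}^{\oplus2}\otimes\Osh(-1)\xrightarrow{\ \left(\begin{smallmatrix}-x_0y_1&x_1y_0\\ x_1&-x_0\end{smallmatrix}\right)\ }\bigl(G_{[0]}\otimes\Osh\bigr)\oplus\bigl(G_{[0]}\otimes\Osh(-1)\bigr).
\]
For $G=S(a)$ with $a\geq0$ we may take $e=0$. Since $\Cc_0^\bullet(G)$ is homotopy equivalent to $G$, this gives a resolution
\[
0\to\Osh(-1)^{2a}\to\Osh^{a+1}\oplus\Osh(-1)^{a+1}\to\phi_*\Osh(a)\to0.
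\]

\bpoint{Example} Let $\phi\colon\FF_1\to\PP^1$ be the ruling of the first Hirzebruch surface, with rays $(1,0)$, $(0,1)$, $(-1,1)$, $(0,-1)$. Let $D$ be $-2$ times the divisor of $(0,1)$. Then $\Delta_D$ is the triangle with vertices $(0,0)$, $(0,2)$ and $(2,2)$, and $\Delta_D^\mu=[0,\mu]$ for $\mu=0,1,2$. The complexes of Corollary \ref{cor:DE} are exact for $\mu=0$ and $\mu=2$. For $\mu=1$ the complex is $\Osh(1)^2\to\Osh(1)$, in degrees $1$ and $2$. Hence $R^1\phi_*\Osh(D)=\Osh(1)$, in agreement with \cite[Example B.2]{RZ}.

\bpoint{Example} One might hope to shorten $\Psi^\bullet$ to length $d$ by using a reduced \v Cech cover of dimension $d$ whose open sets are torus-stable and affine over $Y$. Such a cover need not exist. Let $X$ be the blowup of $Y=\PP^3$ along the lines $y_0=y_1=0$ and $y_2=y_3=0$, so that $d=1$. After discarding the cells with $U_c=\emptyset$, the complex $P$ would be a tree.

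Let $P_i$ be the subtree $P_x$, where $x$ is the generic point of the strict transform $D_i$ of $y_i=0$. A torus-stable open set which is affine over $Y$ cannot meet both $D_0$ and $D_1$. Indeed, over the chart of $\langle v_0,v_1\rangle$ it would be the chart of a cone containing both rays, and there is no such cone. Hence $P_0\cap P_1=\emptyset$, and likewise $P_2\cap P_3=\emptyset$.

But each of $D_2$ and $D_3$ meets both $D_0$ and $D_1$, so each of $P_2$ and $P_3$ meets both $P_0$ and $P_1$. Both therefore contain the path joining $P_0$ to $P_1$, which is a contradiction.

\end{document}
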